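# Incommensurate spin-Peierls instability of the Heisenberg chain at every field below saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $S=1/2$ Heisenberg antiferromagnetic chain is proved to be unstable against a lattice modulation of wavevector $q=\pi(1-2m)$ at every magnetisation $0<m<1/2$, however stiff the lattice. A modulation of amplitude $\delta$ lowers the magnetic energy per site of the infinite chain by at least $c\,\delta^{\alpha}$, with an explicit $\alpha<2$. The proof uses an exact identity between the matrix elements of the exchange and spin operators. This identity also gives, in closed form, the ratio in which the soft modes couple to the lattice and to the spin density.

PACS numbers: 75.10.Jm, 75.10.Pq, 64.70.Rh

Since its spin-Peierls transition was found [1], CuGeO$_3$ has been the main testing ground for the physics of magneto-elastic spin chains. Above about 13 T its dimerised phase gives way to an incommensurate (IC) phase, in which both the lattice [2] and the spin density [3] are modulated. Van Loosdrecht *et al.* [4] inferred a field dependent modulation of both from far infrared absorption. They explained it qualitatively: the excitation continuum of the Heisenberg chain touches the ground state at a wavevector that moves with the field.

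Such a degeneracy does not by itself produce a distortion. The exchange operator must couple to the soft states strongly enough to overcome the elastic energy. Bosonisation predicts that it does [5], and numerical work supports this [6]. However, bosonisation leaves the coupling amplitude undetermined, and in a field this amplitude has been obtained numerically [7]. The published rigorous results concern other situations. In zero field the optimal distortion of a ring has period at most two [8]. Away from half filling, Peierls states have been constructed for free or weakly interacting fermions [9], which excludes the Heisenberg chain.

This Letter proves the IC instability for the Heisenberg chain itself, at all fields between zero and saturation. It also determines exactly the relative strength with which the soft modes couple to the lattice and to the spins.

The lattice is treated adiabatically. In units of the mean exchange $J$,

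$$H=\sum_j(1+\delta_j)h_j-b\sum_jS_j^z+\frac\kappa2\sum_j\delta_j^2,\qquad h_j=\mathbf S_j\cdot\mathbf S_{j+1}-\tfrac14 .\tag{1}$$

For $0<b<2$ the uniform chain has a magnetisation per site $0<m<1/2$ [10]. Put $\rho=\frac12-m$ and $q=2\pi\rho$. Let $\vartheta(u)=\pi^{-1}\arctan u$, let $K=\vartheta'$, and let $e_0(u)=-2/(1+4u^2)$ be the magnon energy. Integrals without limits run over $[-u_F,u_F]$, and $\hat K\phi(u)=\int K(u-v)\phi(v)\,dv$. The root density $\sigma$, the dressed charge $Z$ and an auxiliary function $\eta$ are defined on the real line by

$$(1+\hat K)\sigma=2K(2u),\qquad(1+\hat K)Z=1,\qquad(1+\hat K)\eta=e_0' .\tag{2}$$

The condition $\int\sigma=\rho$ fixes $u_F<\infty$, so that $\|\hat K\|<1$ in the supremum norm. Write $f=Z(u_F)$. Then $f^2$ is the Luttinger parameter, and it is shown below that $\frac12<f<1$. Positive constants $c,C$ depend only on $m$, and $x\asymp y$ means $cy\le x\le Cy$.

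There are two results.

**(I)** *Let $\delta_j=\delta\cos(qj+\theta)$, and let $e(\delta)$ be the ground state energy per site of the magnetic part of (1) on the infinite chain. For every $0<b<2$, every $\theta$ and all sufficiently small $\delta>0$,*

$$e(\delta)\le e(0)-c\,\delta^{\alpha},\qquad \alpha=\frac{1+3f^2}{1+f^2}<2 .\tag{3}$$

*The elastic cost is $\kappa\delta^2/4$ per site, so the uniform lattice is unstable for every $\kappa$.*

**(II)** *Let $|\lambda\rangle$ and $|\mu\rangle$ be Bethe eigenstates of a uniform ring, each with $M$ finite, distinct roots, and put $\Lambda=\sum_a(\mu_a-\lambda_a)$. With the convention $e^{ik}=(\lambda-i/2)/(\lambda+i/2)$,*

$$\langle\mu|S^z_j-S^z_{j+1}|\lambda\rangle=2i\Lambda\,\langle\mu|h_j|\lambda\rangle .\tag{4}$$

*If $|\lambda\rangle$ is the ground state and $|\mu\rangle$ is one of the soft states defined below, with excitation energy of order $\varepsilon$, then*

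$$\langle\mu|h_j|\lambda\rangle=[R+O(\varepsilon)]\,e^{-iq/2}\langle\mu|S^z_j|\lambda\rangle,\qquad R=\frac{\cos\pi m}{\int Z(u)\,du}.\tag{5}$$

The identity (4) is derived first. In the algebraic Bethe ansatz [11] for a ring of $L$ sites, the monodromy matrix is the product of the factors $u+i\,\mathbf S_j\cdot\boldsymbol\sigma$, with $j$ decreasing from left to right. Its upper entries are

$$\mathsf A(u)=u^L+iu^{L-1}S^z-u^{L-2}\Big(\sum_{j>l}S^z_jS^z_l+Q\Big)+\dots,\qquad \mathsf B(u)=iu^{L-1}S^-+\dots,$$

where $Q=\sum_{j>l}S_j^-S_l^+$. The state $|\lambda\rangle\propto\prod_a\mathsf B(\lambda_a)|\!\uparrow\cdots\uparrow\rangle$ obeys $S^+|\lambda\rangle=0$ and

$$\mathsf A(u)|\lambda\rangle=(u+\tfrac i2)^L\prod_a\frac{u-\lambda_a-i}{u-\lambda_a}\,|\lambda\rangle+\sum_a\frac{\mathsf B(u)|\chi_a\rangle}{u-\lambda_a},$$

with vectors $|\chi_a\rangle$ that do not depend on $u$. Comparing the terms of order $u^{L-2}$ gives $Q|\lambda\rangle=(i\sum_a\lambda_a-M/2)|\lambda\rangle+S^-|\chi\rangle$ for some $|\chi\rangle$. Since $Q+Q^\dagger=S^-S^+-M$, the Hermitian operator $Y=(Q-Q^\dagger)/2i$ satisfies

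$$Y|\lambda\rangle=\Big(\sum_a\lambda_a\Big)|\lambda\rangle+S^-|\chi'\rangle .$$

In particular, the sum of the roots is real. The operator $h_j$ commutes with $S^\pm$, and both Bethe states are annihilated by $S^+$. The last term therefore drops out of the matrix element, leaving $\langle\mu|[Y,h_j]|\lambda\rangle=\Lambda\langle\mu|h_j|\lambda\rangle$.

For $j<L$, the terms of $Y$ that involve only one of the sites $j,j+1$ are symmetric in these two sites and commute with $h_j$. A two-site calculation then gives $[Y,h_j]=-\frac i2(S^z_j-S^z_{j+1})$. This proves (4), the bond $j=L$ following by translation. The operator $Y$ is the Yangian generator, and its commutator with $h_j$ is known [12]. The consequence (4) appears to be new. Exchange form factors have previously been computed from separate determinant formulas [13].

For the remaining steps, some signs in (2) are needed. Following Yang and Yang [10], introduce $\sigma_\infty=1/(2\cosh\pi u)$ and the convolution $K_\infty=\sigma_\infty*2K(2\,\cdot)$. Fourier transformation turns each equation in (2) into

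$$\phi(u)=\phi_0(u)+\int_{|v|>u_F}K_\infty(u-v)\phi(v)\,dv,\qquad \phi_0=\sigma_\infty,\quad \tfrac12,\quad -\pi\sigma_\infty' ,\tag{6}$$

respectively. The kernel $K_\infty$ is positive and has integral $1/2$. It is even and decreases for $u>0$, being a convolution of two such functions. Iteration of (6) gives $\sigma>0$ and $Z>\frac12$, and hence $Z=1-\hat KZ<1$. On odd functions the kernel becomes $K_\infty(u-v)-K_\infty(u+v)$, which is nonnegative for $u,v>0$. Thus $\eta(u_F)>0$.

Now consider a long ring with $L$ even and $|M-\rho L|\le1$. Real Bethe roots solve

$$z_\mu(\mu_a)=J_a,\qquad z_\mu(u)=L\vartheta(2u)-\sum_b\vartheta(u-\mu_b).$$

The ground state $|\lambda\rangle$ with $M$ down spins has real roots and $J_a=I_a=a-(M+1)/2$ [10]. Its roots condense: $L^{-1}\sum_a\phi(\lambda_a)\to\int\phi\,\sigma$ for every bounded Lipschitz function $\phi$ [14].

Choose an integer $n$ with $\sqrt L\le n\le L/\ln^2L$, and put $\varepsilon=n/L$. A *soft state* is labelled by two partitions $\nu,\nu'$ of the same integer $p\in[n,2n]$. The rank of each partition, that is its number of diagonal boxes, is at most $2\log_2L$. The quantum numbers are

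$$J_a=I_a+1+s_a,\qquad s_{M+1-i}=\nu_i,\qquad s_i=-\nu_i',$$

with all other $s_a$ zero. Every soft state has momentum $q_L=2\pi M/L$ relative to the ground state. Different soft states are orthogonal, since their sets of roots differ. All estimates below are uniform over the soft states.

To construct these states, let $\zeta(u)=\int_0^u\sigma$ and use the variables $x_a=\zeta(\mu_a)$. The Bethe equations read

$$x_a=\frac{J_a}L+\frac1L\sum_b\vartheta(\mu_a-\mu_b)-\int\vartheta(\mu_a-v)\sigma(v)\,dv .$$

In the cube $\max_a|x_a-I_a/L|\le\xi$, the Jacobian of the right side has absolute row sums at most $\|\hat K\|+O(\xi+1/L)$. The map is thus a contraction for a small fixed $\xi$. At $x_a=J_a/L$ the last two terms cancel up to $O(1/L)$, because $\sum_a|J_a-I_a|=O(L)$. The cube therefore contains exactly one solution, and this solution obeys $\zeta(\mu_a)=J_a/L+O(1/L)$.

Condensation places the ground state roots in the same cube, so the estimate applies to them too. Consequently $z_\lambda/L$ and $z_\mu/L$ equal $\zeta+O(1/L)$ on compact intervals, together with their derivatives, and

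$$|\mu_a-\lambda_a|\le C(1+|s_a|)/L,\qquad\sum_a|\mu_a-\lambda_a|\le C .\tag{7}$$

Define $\tilde Z=1+z_\lambda-z_\mu$, which has bounded derivatives. Then $z_\lambda(\mu_a)-z_\lambda(\lambda_a)=s_a+\tilde Z(\mu_a)$. Taylor expansion, with $\sum_a(1+s_a^2)/L^2=O(\varepsilon^2)$, gives for smooth $\phi$

$$\sum_a[\phi(\mu_a)-\phi(\lambda_a)]=\int\phi'\tilde Z+\frac{p\,[\phi'(u_F)-\phi'(-u_F)]}{L\sigma(u_F)}+O(\varepsilon^2).\tag{8}$$

The choice $\phi(v)=\vartheta(u-v)$ yields

$$(1+\hat K)\tilde Z=1-\frac{p\,[K(u-u_F)-K(u+u_F)]}{L\sigma(u_F)}+O(\varepsilon^2),$$

so that $\tilde Z=Z+O(\varepsilon)$. Next take $\phi=e_0$ and use $\int e_0'\tilde Z=\int\eta\,(1+\hat K)\tilde Z$. The excitation energy becomes

$$\omega_\mu=\frac{2p\,\eta(u_F)}{L\sigma(u_F)}+O(\varepsilon^2)\asymp\varepsilon .\tag{9}$$

Finally, $\phi(v)=v$ gives $\Lambda=\int Z+O(\varepsilon)$. Translation by one site multiplies the matrix elements by $e^{-iq_L}$, so (5) follows from (4). This completes (II).

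The main estimate behind (I) is that, for normalised states,

$$\sum_{\text{soft }\mu}|\langle\mu|h_j|\lambda\rangle|^2\ge\frac cL\,\varepsilon^{2f^2-1}.\tag{10}$$

Its proof follows the route of Kitanine *et al.* [15,16], who split the form factors of $S^z$ into a smooth and a discrete part and summed over states with a fixed number of particles and holes before taking further limits. Two more things are needed here: the smooth part must be shown not to vanish, and the bounds must hold when $p$ is nearly of order $L$.

Let $\mu(\beta)$ solve the twisted equations $z_\mu(\mu_a)=J_a+\beta/2\pi$, and put $w(u)=\prod_a(u-\mu_a)/(u-\lambda_a)$. Three known formulas are used [17]; they are collected in Sec. 4 of Ref. [15], whose rational limit applies here. The first is

$$|\langle\mu|S^z_j|\lambda\rangle|=2\sin(q_L/2)\lim_{\beta\to0}|\langle\mu(\beta)|\lambda\rangle/\beta| .$$

The other two are Slavnov's scalar product and the Gaudin–Korepin norm. Combined with the Bethe equations for $\lambda$, they give

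$$|\langle\mu(\beta)|\lambda\rangle|^2=\frac{\Pi\,|\det N|^2}{(2\pi)^{2M}G_\lambda G_\mu\prod_az_\lambda'(\lambda_a)z_\mu'(\mu_a)},\qquad \Pi=\prod_{a,b}\left|\frac{\lambda_a-\lambda_b+i}{\mu_a-\mu_b+i}\right| .$$

Here $G_\mu=\det[\delta_{ab}+K(\mu_a-\mu_b)/z'_\mu(\mu_b)]$, and with $w_b^\pm=w(\lambda_b\pm i)$,

$$N_{ab}=\frac{w_b^+-e^{i\beta}w_b^-}{\mu_a-\lambda_b}-\frac{w_b^+}{\mu_a-\lambda_b-i}+\frac{e^{i\beta}w_b^-}{\mu_a-\lambda_b+i}.$$

Let $r_l$ be the residue of $w$ at $\lambda_l$, and let $\mathsf C_{al}=1/(\mu_a-\lambda_l)$. Partial fractions give $w(v)/(\mu_a-v)=\sum_l\mathsf C_{al}\,r_l/(v-\lambda_l)$. Hence $N=\mathsf CX$, where

$$X_{lb}=\delta_{lb}(w_b^+-e^{i\beta}w_b^-)-r_l\left[\frac1{\lambda_b-\lambda_l+i}-\frac{e^{i\beta}}{\lambda_b-\lambda_l-i}\right].$$

Since $w(v)=1+\sum_lr_l/(v-\lambda_l)$, every column of $X$ sums to $1-e^{i\beta}$, and $\sum_lr_l=-\Lambda$. At $\beta=0$ define

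$$g(u)=\frac{w(u+i)-w(u-i)}{2\pi i}=-\sum_lr_lK(u-\lambda_l).\tag{11}$$

For real $u$ this equals $\pi^{-1}|w(u+i)|\sin\pi\tilde Z(u)$, which is positive near $[-u_F,u_F]$. Write $g_l=g(\lambda_l)$. Then $X=2\pi i\,\mathrm{diag}(g_l)\,\Gamma$ at $\beta=0$, with

$$\Gamma_{lb}=\delta_{lb}+(r_l/g_l)K(\lambda_l-\lambda_b).$$

By (11), $(r_l)$ is a right and $(g_l)$ a left null vector of $\Gamma$. Its adjugate matrix therefore has the form $\Xi\,r_lg_b$ for some number $\Xi$. Jacobi's formula and the column sums give

$$|\partial_\beta\det X|_{\beta=0}=(2\pi)^{M-1}|\Xi\Lambda|\prod_lg_l .$$

The factor $\Lambda$ cancels against that in (4), leaving

$$|\langle\mu|h_j|\lambda\rangle|^2=\frac{\sin^4(q_L/2)}{\pi^2}\,\frac{\Pi\,|\Xi|^2}{G_\lambda G_\mu}\,(\det\mathsf C)^2\prod_a\frac{g_a^2}{z'_\lambda(\lambda_a)z'_\mu(\mu_a)}.\tag{12}$$

To see that $|\Xi|\ge c$, consider $F(t)=\det[1+t(\Gamma-1)]$, for which $F'(1)=-\Xi\sum_lr_lg_l$. Equation (8) with $\phi(v)=\ln(u-v)$ shows that

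$$w(u)\to w_\infty(u)=\exp\Big[-\int\frac{Z(v)\,dv}{u-v}\Big]$$

locally uniformly off the segment $[-u_F,u_F]$. Likewise $g$ tends to a function $g_\infty$ that is analytic near the segment and positive on it. Fix a thin contour around the segment, on and inside which $g_\infty$ has no zero. Then $\sum_lr_lg_l=\oint wg\,du/2\pi i$ is bounded. The expansion of $F$ in principal minors reads

$$F(t)=\sum_{k\ge0}\frac{t^k}{k!}\oint\prod_{i=1}^k\frac{w(u_i)\,du_i}{2\pi i\,g(u_i)}\;\det[K(u_i-u_j)] .$$

By Hadamard's inequality, $F$ converges locally uniformly in $t$ as $L\to\infty$.

In the limit the contour can be collapsed onto the segment. There $w_\infty(v\pm i0)=|w_\infty(v)|e^{\pm i\pi Z(v)}$, and the endpoint singularity is integrable because $f<1$. The limit of $F$ is thus the Fredholm determinant $\det(1-t\mathcal K)$, where $\mathcal K$ has kernel $K(u-v)$ with respect to the positive measure

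$$\frac{|w_\infty(v)|\sin\pi Z(v)}{\pi g_\infty(v)}\,dv .$$

The limit of (11) is $\mathcal Kg_\infty=g_\infty$. The operator $\mathcal K$ is self-adjoint and trace class, its kernel is strictly positive, and $g_\infty>0$. By the Perron–Frobenius–Jentzsch theorem, the eigenvalue $1$ is simple. Hence $F'(1)$ has a nonzero limit, and $|\Xi|\ge c$.

Most other factors in (12) are controlled by (7). For a smooth function $\chi$ of two variables put

$$\Delta\chi=\sum_{a,b}[\chi(\mu_a,\mu_b)-\chi(\mu_a,\lambda_b)-\chi(\lambda_a,\mu_b)+\chi(\lambda_a,\lambda_b)] .$$

By (7), $|\Delta\chi|\le C\sup|\partial_1\partial_2\chi|$. Taking $\chi=\ln|u-v+i|$ gives $\Pi\prod_a|w_a^+|^2=e^{-\Delta\chi}\asymp1$. Since $K$ is a positive definite kernel, Hadamard's inequality gives $G_\lambda,G_\mu\le C$.

For the Cauchy determinant, change variable to $z_\lambda(u)+(M+1)/2$. This sends $\lambda_a$ to $a$ and $\mu_b$ to $y_b=k_b+\tilde Z(\mu_b)$, where $k_b=b+s_b$. With $\chi=\ln[(z_\lambda(u)-z_\lambda(v))/L(u-v)]$, Cauchy's product formula gives

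$$(\det\mathsf C)^2=e^{-\Delta\chi}\Big[\det\frac1{y_b-a}\Big]^2\prod_az'_\lambda(\lambda_a)z'_\lambda(\mu_a).$$

Moreover, $\prod_az'_\lambda(\mu_a)/z'_\mu(\mu_a)\asymp1$ and $\prod_a\sin\pi\tilde Z(\lambda_a)/\sin\pi\tilde Z(\mu_a)\asymp1$. Therefore $|\langle\mu|h_j|\lambda\rangle|\ge c\,\mathcal D(y)$, where

$$\mathcal D(y)=\Big|\det\frac{\sin\pi y_b}{\pi(y_b-a)}\Big|=\frac{\prod_{a<b}(b-a)(y_b-y_a)}{\prod_b|\Gamma(y_b)\Gamma(M+1-y_b)|}.\tag{13}$$

From here on $\Gamma$ denotes Euler's function. The second form follows from its reflection formula.

The shifts $\tilde Z(\mu_b)$ in (13) may be replaced by the constant $f$. To show this, put $\psi_b=\tilde Z(\mu_b)-f$ and $d_b=1+\min(|k_b-1|,|k_b-M|)$. Then

$$|\psi_a-\psi_b|\le C|k_a-k_b|/L,\qquad|\psi_b|\le C(\varepsilon+d_b/L).$$

The first bound shows that the $\psi_b$ change the logarithm of the numerator of (13) by

$$\sum_b\psi_b\sum_{a\ne b}\frac1{k_b-k_a}+O(1).$$

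For the denominator, let $y$ lie between $k_b+f$ and $y_b$, so that it stays away from the integers. If $1\le k_b\le M$, the digamma function gives

$$\partial_y\ln|\Gamma(y)\Gamma(M+1-y)|={\sum_{a=1}^M}{}'\frac1{k_b-a}+O(1/d_b),$$

where the prime omits $a=k_b$. The errors add up to $\sum_b|\psi_b|/d_b=O(1)$. For the $O(\ln L)$ values of $k_b$ outside $[1,M]$, both the derivative and the sum are $O(\ln L)$, while $\psi_b=O(\varepsilon)$. These contribute $O(\varepsilon\ln^2L)=O(1)$.

The set $\{k_b\}$ arises from $\{1,\dots,M\}$ by moving $O(\ln L)$ points. Each moves from a position $a_-$ to a position $a_+$, both within $2n$ of the same edge. Hence

$$\ln\frac{\mathcal D(y)}{\mathcal D(k+f)}=\sum_{\text{moves}}\sum_b\psi_b\Big[\frac1{k_b-a_+}-\frac1{k_b-a_-}\Big]+O(1),$$

where a fraction with $k_b=a_+$ is omitted. For one move, the $k_b$ within $4n$ of that edge contribute $O(\varepsilon\ln L)$. At a larger distance $d$ from the edge, the bracket is $O(n/d^2)$ and $\psi_b=O(d/L)$, which again sums to $O(\varepsilon\ln L)$. The total is $O(\varepsilon\ln^2L)=O(1)$. Thus $\mathcal D(y)\asymp\mathcal D(k+f)$.

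The last quantity is explicit. For empty partitions it equals $\prod_{b=1}^M\Gamma(b)^2/[\Gamma(b+f)\Gamma(b-f)]\asymp L^{-f^2}$. Let a box have content $c_\square$ (column minus row) and hook length $\ell_\square$.

- By Weyl's dimension formula, $\nu$ alone multiplies the numerator of (13) by $\prod_\square(M+c_\square)/\ell_\square$. The same holds for $\nu'$.
- Each box of $\nu$ multiplies the reciprocal of the denominator by $|c_\square+f|/(M+c_\square+f)$. For $\nu'$, replace $f$ by $-f$.
- The cross terms between the two edges give a factor $\prod_{i,i'}[1-O(\nu_i\nu'_{i'}/M^2)]\asymp1$.

Collecting these factors,

$$\mathcal D(k+f)^2\asymp L^{-2f^2}\,W_f(\nu)\,W_{-f}(\nu'),\qquad W_x(\nu)=\prod_\square\frac{|x+c_\square|^2}{\ell_\square^2}.$$

The $W_x$ are the weights of the z-measures on partitions. For complex $x$ their sum is a rising factorial [18]:

$$\sum_{|\nu|=p}W_x(\nu)=\frac{(|x|^2)_p}{p!}\asymp p^{|x|^2-1}.$$

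Diagonal boxes have $c_\square=0$ and $f<1$, so $W_{\pm f+i}\ge2^{\rm rank}\,W_{\pm f}$. It follows that partitions of rank above $2\log_2L$ carry only a fraction $O(p/L^2)$ of the sum. The left side of (10) is therefore at least $cL^{-2f^2}\sum_{p=n}^{2n}p^{2f^2-2}$, which proves (10).

It remains to turn this spectral weight into an energy gain at finite $\delta$. On the ring put $H_0=\sum_jh_j$, $V=\sum_j\cos(q_Lj+\theta)h_j$ and $V(s)=e^{iH_0s}Ve^{-iH_0s}$. The trial state is $e^{itA}|\lambda\rangle$, with a filtered generator of the kind used in quasi-adiabatic continuation [19]:

$$A=\frac\varepsilon2\int_{-\infty}^\infty{\rm sgn}(s)\,e^{-\varepsilon|s|}\,V(s)\,ds .$$

For any eigenstate $\mu$ with $M$ down spins, $\langle\mu|A|\lambda\rangle=i\gamma(\omega_\mu)\langle\mu|V|\lambda\rangle$, where $\gamma(\omega)=\varepsilon\omega/(\varepsilon^2+\omega^2)$. All $\omega_\mu$ are nonnegative. For soft states, $\gamma\ge c$ by (9), and $|\langle\mu|V|\lambda\rangle|=\frac L2|\langle\mu|h_j|\lambda\rangle|$. Summing over all eigenstates and using (10),

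$$\mathcal W=\sum_\mu\gamma(\omega_\mu)\,|\langle\mu|V|\lambda\rangle|^2\ge cL\,\varepsilon^{2f^2-1}.$$

Higher orders are bounded by locality. Let $\tau=1+\max_i|s_i|$. By the Lieb–Robinson bound [20], each $h_j(s_i)$ is a sum over $k\ge1$ of operators of norm at most $Ce^{-k}$, supported within a distance $Ck\tau$ of $j$. Counting overlapping supports gives

$$\|[V(s_1),[V(s_2),V(s_3)]]\|\le CL\tau^2 .$$

Integration by parts gives $[H_0,A]=i\varepsilon\big(V-\frac\varepsilon2\int_{-\infty}^\infty e^{-\varepsilon|s|}V(s)\,ds\big)$. Hence

$$\|[A,[A,V]]\|\le CL/\varepsilon^2,\qquad\|[A,[A,[A,H_0]]]\|\le CL/\varepsilon .$$

Now expand $\langle H_0\rangle$ to second order in $t$ and $\langle V\rangle$ to first order, with Taylor remainders. Since $\langle\lambda|V|\lambda\rangle=0$ and $\omega\gamma(\omega)\le\varepsilon$,

$$\langle H_0+\delta V\rangle-E_\lambda\le t^2\varepsilon\mathcal W-2t\delta\,\mathcal W+CL\,(t^3/\varepsilon+\delta t^2/\varepsilon^2).$$

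With $t=\delta/\varepsilon$, the right side is at most $L(-c\,\delta^2\varepsilon^{2f^2-2}+C\delta^3\varepsilon^{-4})$. Take $\varepsilon^{2+2f^2}$ to be a large fixed multiple of $\delta$, up to the rounding of $n$. The energy of the ring is then lowered by at least $cL\delta^\alpha$, for every $\theta$.

To pass to the infinite chain, use Dirichlet's approximation theorem to choose an even $L$ and an integer $M$ with

$$\delta^{-3}\le L\le C\delta^{-4},\qquad|M-\rho L|\le\delta .$$

For small $\delta$ this choice meets the conditions on $n$. Divide the chain into blocks of $L$ sites, and place on each block the trial state with the local phase of the modulation. There are three errors. Reconnecting the bonds costs $O(1)$ per block. Replacing $q_L$ by $q$ changes the phase within a block by $O(\delta)$, which costs $O(\delta^2)$ per site. Lastly, $e(0)=\int e_0\sigma-bm$ [10], so the root estimates give $E_\lambda-b(L/2-M)=Le(0)+O(1)$. Altogether $e(\delta)\le e(0)-c\delta^\alpha+O(\delta^2)$. Since $\alpha<2$, this proves (I).

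These results have several consequences for the IC phase. Optimising (3) against the elastic energy shows that, for large $\kappa$, the modulation gains at least $c\,\kappa^{-(1+3f^2)/(1-f^2)}$ per site. The spin entropy is at most $\ln2$ per site. With a static lattice, the uniform state therefore remains unstable up to a strictly positive temperature at every field $0<b<2$.

The ratio $R$ in (5) has simple limits. Near saturation $Z\to1$ and $\pi\rho\simeq4u_F$, so $R\to2$. For small $m$, integration of (2) gives $\int_{|u|>u_F}\sigma=2m$, and (6) then gives $m\asymp e^{-\pi u_F}$. Because $K_\infty=O(u^{-2})$, Eq. (6) also gives $\int Z=u_F+O(\ln u_F)$. Thus $R\sim\pi/\ln(1/m)$, and at low fields the soft modes couple logarithmically more weakly to the lattice than to the spin density.

One further consequence rests on the usual Luttinger liquid description and is not part of the proof. In that description the components of $h_j$ and $S^z_j$ at wavevector $q$ are the same field, with amplitudes fixed by the low energy matrix elements [16,21]. Equation (5) then says that the exchange amplitude, which follows numerically from Ref. [7], is exactly $R$ times the spin amplitude. Combined with the equilibrium condition $\kappa\delta_j=-\langle h_j\rangle+\text{const}$, it predicts for a stiff lattice

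$$\langle S^z_j\rangle=m+m_q\cos(qj+\theta),\qquad\delta_j=-\frac R\kappa\,m_q\cos[q(j+\tfrac12)+\theta].$$

This ties the structural satellites to the magnetic ones with no parameter other than $\kappa$.

In conclusion, the field dependent incommensurate instability proposed for CuGeO$_3$ in Ref. [4] is an exact property of the adiabatic Heisenberg chain, for any lattice stiffness and at any field between zero and saturation. The soft modes that drive it couple to the exchange and to the spin density in the ratio (5).

Some questions are left open. The exponent in (3) is not expected to be optimal, since scaling [5] predicts $2/(2-f^2)$. The proof does not identify the optimal distortion, which for small $m$ should be a soliton lattice, or the dimerised state below the critical field. Nor does it establish the gap at $q$. A quantitative comparison with CuGeO$_3$ would also require its second neighbour and interchain couplings.
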